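\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Omc}{\mathcal{O}}
\newcommand{\Hmc}{\mathcal{H}}
\newcommand{\Emc}{\mathcal{E}}
\newcommand{\Tmc}{\mathcal{T}}
\newcommand{\Jmc}{\mathcal{J}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\AGaL}{\mathrm{A\Gamma L}}
\begin{document}

\title{On Symmetric Entropy Regions: Forbidden Minors, Classification, and Non-Polyhedrality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group of permutations of $n$ random variables is Shannon tight if Shannon type inequalities characterize the almost entropic vectors that it fixes. The Shannon tight groups were previously classified for $n\leq 7$, and for larger $n$ only within special families. This article classifies them for every $n$. A group is shown to be Shannon tight exactly when none of its invariant polymatroids has the four-element V\'amos polymatroid as a minor. For $n\geq 8$ the Shannon tight groups are $S_n$, $A_n$, their point stabilizers, and five exceptional groups of degrees $8$, $9$, and $10$. One of these, $\PGL_2(7)$, yields a new completely characterized entropy region, for which explicit linear codes are given. Finally, for every primitive group of sufficiently large degree other than $S_n$ and $A_n$, it is shown that no finite list of linear inequalities characterizes the symmetric entropy region.
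\end{abstract}

\section{Introduction}
The closure $\bar\Gamma_n^*$ of the region of entropic vectors determines all linear information inequalities, and with them the converse bounds of network coding, distributed storage, and secret sharing \cite{YeungBook}. For $n\geq4$ this cone is strictly smaller than the Shannon outer bound $\Gamma_n$ \cite{ZY}, and it is not polyhedral \cite{Matus}. Many problems, however, are unchanged by a group $G$ of permutations of the random variables, and by convexity only the $G$-invariant part of $\bar\Gamma_n^*$ then matters. It is thus a basic question which groups make non-Shannon inequalities unnecessary.

This question has been answered in several cases. Chen and Yeung \cite{ChenYeung} treated the products $S_{n_1}\times\cdots\times S_{n_t}$, and proved for $n\geq 4$ that among these only $S_n$ and $S_1\times S_{n-1}$ make the Shannon bound tight. Chen, Salimi, Liu, and Tian \cite{CSLT} proved tightness for the cyclic groups of degree at most five. Apte, Chen, and Walsh \cite{ACW} classified the groups of degrees four and five, and ruled out the cyclic and dihedral groups of higher degree. Li, Liu, and Chen \cite{LLC} classified degrees six and seven, listing the subgroups of $S_n$ and the extreme rays of the relevant cones by computer. They found two unexpected tight groups, $\PSL_2(5)$ and $\AGL_1(7)$. No classification was known in any degree $n\geq8$.

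This article completes the classification. In \S\ref{sec:minor}, a pattern in the orbits of $G$ on subsets is shown to force an invariant polymatroid with a V\'amos minor. In \S\ref{sec:enum}, the groups avoiding this pattern are determined in all degrees at once. Only one orbit structure on the resulting list, that of $\PGL_2(7)$ on eight points, is not covered by earlier work, and \S\ref{sec:pgl} proves that it is tight by constructing linear codes. These parts are assembled in \S\ref{sec:main} into the main result, Theorem \ref{thm:main}. Finally, \S\ref{sec:poly} shows that for the primitive groups of large degree that are not tight, no finite number of additional linear inequalities closes the gap.

\section{Background: Symmetric Entropy Regions, Minors, and Permutation Groups}\label{sec:back}
Let $N$ be a set of $n\geq4$ points. Unions are written by juxtaposition, so that $Sab=S\cup\{a,b\}$. A \emph{polymatroid} is a nondecreasing submodular function $h:2^N\to\mathbb{R}$ with $h(\emptyset)=0$. Submodularity is equivalent to the nonnegativity of
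\[
I(i;j|K)=h(Ki)+h(Kj)-h(K)-h(Kij)
\]
for all distinct points $i,j\notin K$. The polymatroids form the cone $\Gamma_n$. The functions $h(A)=H(X_A)$ of finitely valued random variables $(X_i)_{i\in N}$ form the set $\Gamma_n^*$. Its closure $\bar\Gamma_n^*\subseteq\Gamma_n$ is a convex cone, whose members are called \emph{almost entropic}. It contains every \emph{linear} polymatroid $A\mapsto\dim\sum_{i\in A}W_i$, where the $W_i$ are subspaces of a finite vector space \cite{YeungBook,HRSV}. In particular, it contains the uniform matroids $u_k(A)=\min\{|A|,k\}$.

For $G\leq S_n$, write $A\sim B$ if the subsets $A,B$ of $N$ lie in the same orbit of $G$. Let $\Psi_G$ and $\bar\Psi_G^*$ consist of those members of $\Gamma_n$ and $\bar\Gamma_n^*$, respectively, that are constant on orbits. Summing over $G$ shows that $\bar\Psi^*_G$ is also the closure of the set of invariant entropic vectors, which is the definition used in \cite{ChenYeung,LLC}.

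\begin{definition}[Shannon Tight Group]
The group $G$ is \emph{Shannon tight} if $\bar\Psi_G^*=\Psi_G$.
\end{definition}

This property depends only on the orbits of $G$ on subsets, and it passes from $G$ to every subgroup of $S_n$ containing $G$. We will use the following known cases.

\begin{theorem}\label{thm:known}
The following groups are Shannon tight: $S_n$ and $S_1\times S_{n-1}$ \cite[Thm.~1]{ChenYeung}; the cyclic group $C_5$ on five points \cite{CSLT}; $\PSL_2(5)$ on six points and $\AGL_1(7)$ on seven points \cite[Thms.~4, 5]{LLC}.
\end{theorem}

For disjoint $S,Q\subseteq N$, the function $A\mapsto h(S\cup A)-h(S)$ on the subsets of $Q$ is a \emph{minor} of $h$. Minors of almost entropic functions are almost entropic, since $A\mapsto H(X_A|X_S)$ is a convex combination of entropic vectors.

The \emph{V\'amos polymatroid} $v$ on $\{a,b,c,d\}$ takes the value $2$ on singletons, $3$ on the five pairs other than $cd$, and $4$ on $cd$ and on all sets of three or more points. It is not almost entropic, because it violates the Zhang--Yeung inequality \cite{ZY}
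\begin{multline}\label{eq:ZY}
2I(a;b)\leq I(c;d)+I(c;ab)\\+3I(a;b|c)+I(a;b|d).
\end{multline}
Indeed, at $v$ the left side is $2$ and the right side is $1$.

A group is \emph{$k$-homogeneous} if it is transitive on $k$-subsets, and \emph{set-transitive} if it is $k$-homogeneous for every $k$. A $2$-homogeneous group of degree at least four is primitive. The classification needs two classical facts, neither of which depends on the classification of finite simple groups.

\begin{theorem}\label{thm:groups}
(i) The set-transitive groups not containing $A_n$ are $\AGL_1(5)$, $\PGL_2(5)$, $\PGL_2(8)$, and $\PGaL_2(8)$, of degrees $5$, $6$, $9$, and $9$ \cite{BP}.

(ii) In degrees $6,7,8,11,12,13,14$, the primitive groups not containing $A_n$ are those in Table \ref{tab:prim} \cite{Sims}, \cite[App.~B]{DM}.
\end{theorem}

\begin{table}
\caption{Primitive groups not containing $A_n$ in the degrees needed.}\label{tab:prim}
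\centering
\begin{tabular}{|c|p{2.7in}|}\hline
$n$ & Groups\\ \hline
6 & $\PSL_2(5)$, $\PGL_2(5)$\\ \hline
7 & $C_7$, $D_7$, $7{:}3$, $\AGL_1(7)$, $\PSL_3(2)$\\ \hline
8 & $\AGL_1(8)$, $\AGaL_1(8)$, $\AGL_3(2)$, $\PSL_2(7)$, $\PGL_2(7)$\\ \hline
11 & transitive subgroups of $\AGL_1(11)$, $\PSL_2(11)$, $M_{11}$\\ \hline
12 & $\PSL_2(11)$, $\PGL_2(11)$, $M_{11}$, $M_{12}$\\ \hline
13 & transitive subgroups of $\AGL_1(13)$, $\PSL_3(3)$\\ \hline
14 & $\PSL_2(13)$, $\PGL_2(13)$\\ \hline
\end{tabular}
\end{table}

\section{A Forbidden Minor for Shannon Tightness}\label{sec:minor}
Invariant polymatroids with a V\'amos minor were exhibited for particular groups in \cite{ChenYeung,LLC}. In this section we give a general condition under which one exists. The polymatroid in the proof has the same form as the extreme rays that \cite{LLC} uses for two wreath products of degree six.

\begin{definition}[V\'amos Configuration]
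A \emph{V\'amos configuration} of $G$ is a set $S\subseteq N$, together with distinct points $a,b,c,d\notin S$, such that the orbit of $Scd$ contains none of $Sab$, $Sac$, $Sad$, $Sbc$, $Sbd$.
\end{definition}

\begin{theorem}\label{thm:vamos}
If $G$ has a V\'amos configuration, then some member of $\Psi_G$ has $v$ as a minor.
\end{theorem}
\begin{IEEEproof}
For any family $\Omc$ of $k$-sets, $k\geq2$, with indicator function $1_\Omc$, put
\begin{equation}\label{eq:w}
w_\Omc=2u_k-1_\Omc .
\end{equation}
This function is nondecreasing and vanishes at $\emptyset$. If $|K|=k-1$, then $2u_k$ contributes $2$ to $I(i;j|K)$, and $-1_\Omc$ contributes at least $-2$. For every other $K$, the first contribution is zero and the second is nonnegative. Hence $w_\Omc$ is a polymatroid.

Now take $k=|S|+2$, and let $\Omc$ consist of all $k$-sets outside the orbit of $Scd$. Then $w_\Omc\in\Psi_G$, and $w_\Omc(S\cup A)-w_\Omc(S)=v(A)$ for every $A\subseteq\{a,b,c,d\}$.
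\end{IEEEproof}

V\'amos configurations are most easily found with the help of graphs.

\begin{definition}[Link, Admissible Graph]
Let $\Omc$ be a family of $k$-sets and let $|S|=k-2$. The \emph{link} $L_\Omc(S)$ is the graph on $N\setminus S$ in which $xy$ is an edge when $Sxy\in\Omc$. A graph is \emph{admissible} if no four of its vertices span exactly one edge or exactly five edges.
\end{definition}

The complement of an admissible graph is admissible. A perfect matching on six or more vertices is not admissible.

\begin{lemma}\label{lem:link}
If $G$ has no V\'amos configuration, then every link of every $G$-invariant family is admissible.
\end{lemma}
\begin{IEEEproof}
If four vertices of $L_\Omc(S)$ span one edge or five edges, name the single edge or the single non-edge $cd$. Membership in $\Omc$ then distinguishes $Scd$ from the other five sets.
\end{IEEEproof}

\begin{example}
The $5$-transitive group $M_{12}$ preserves a Steiner system $S(5,6,12)$. The link of a $4$-set in this system is a perfect matching on eight vertices. Hence $M_{12}$ has a V\'amos configuration and is not Shannon tight.
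\end{example}

\section{Enumeration of the Groups without a V\'amos Configuration}\label{sec:enum}
Since the degree is unbounded, the groups cannot be inspected one at a time. After treating the intransitive case directly, we will instead examine the smallest $k$ for which $G$ has more than one orbit on $k$-sets. At that level all links are regular, and regular admissible graphs are scarce.

\subsection{Intransitive Groups}
\begin{theorem}\label{thm:intrans}
An intransitive group with no V\'amos configuration fixes a point and is set-transitive on the other $n-1$ points.
\end{theorem}
\begin{IEEEproof}
There is no invariant set $X$ with $2\leq|X|\leq n-2$, for otherwise $S=\emptyset$ with $c,d\in X$ and $a,b\notin X$ would be a V\'amos configuration. In particular $G$ has at most one fixed point. Its orbits on points are therefore $\{a\}$ and $N'=N\setminus\{a\}$ for some $a$.

Suppose $G$ is not transitive on the $j$-subsets of $N'$, so that $j\geq2$. Any two $j$-sets are connected by exchanges of single points, so there are inequivalent $j$-subsets of $N'$ of the form $Sbc$ and $Scd$. The set $Sbd$ is equivalent to at most one of them. After exchanging the names $b$ and $d$ if necessary, $Sbd\not\sim Scd$. The sets $Sab$, $Sac$, $Sad$ contain the fixed point, while $Scd$ does not. This is a V\'amos configuration, a contradiction.
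\end{IEEEproof}

\subsection{Regular Admissible Graphs}
Admissible graphs are the (diamond, co-diamond)-free graphs, whose structure has been studied in \cite{BM}. We need only the regular ones, and include a short proof.

\begin{lemma}\label{lem:graphs}
Let $L$ be a regular admissible graph on $m\geq6$ vertices that is neither complete nor edgeless. Then $L$ or its complement is of one of the following types.
\begin{itemize}
\item[(T1)] Two disjoint copies of $K_p$, with $p\geq3$.
\item[(T2)] $K_{p,p}$ with a perfect matching removed, with $p\geq3$.
\item[(T3)] A $4$-regular graph on nine vertices in which the neighbors of each vertex span exactly two edges, these being disjoint.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:graphs}.
\end{IEEEproof}

In type (T2), the two ends of a removed edge will be called \emph{partners}.

\subsection{Transitive Groups}
\begin{theorem}\label{thm:trans}
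Let $G$ be a transitive group of degree $n\geq6$ that is not set-transitive and has no V\'amos configuration. Then $G$ is $\PSL_2(5)$, $\AGL_1(7)$, or $\PGL_2(7)$, of degree $6$, $7$, or $8$, respectively.
\end{theorem}
\begin{IEEEproof}
Let $k$ be least such that $G$ is not $k$-homogeneous. Then $k\geq2$, and taking complements of sets shows that $k\leq n/2$. Put $m=n-k+2$. We have $m\geq6$ unless $(n,k)=(6,3)$, a case we postpone to Step 5.

Let $\Omc$ be an invariant family containing some but not all $k$-sets. The degree of $x$ in $L_\Omc(S)$ is the number of members of $\Omc$ containing $Sx$. As $G$ is $(k-1)$-homogeneous, the links of $\Omc$ are regular, and are neither complete nor edgeless. As $G$ is $(k-2)$-homogeneous, they are all isomorphic. Replacing $\Omc$ by the complementary family if necessary, Lemmas \ref{lem:link} and \ref{lem:graphs} allow us to assume that they all have type (T1), all have type (T2), or all have type (T3).

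\emph{Step 1: $k=2$ is impossible.} Here $\Omc$ is itself an invariant graph on $N$. In type (T2), partners are exactly the nonadjacent pairs with no common neighbor. They thus form an invariant perfect matching, contrary to Lemma \ref{lem:link}. In types (T1) and (T3) there is a triangle $xcd$, and $x$ has two non-neighbors $a,b$. Of the six triples formed by $x$ and two of $a,b,c,d$, only $xcd$ is a triangle. This gives a V\'amos configuration with $S=\{x\}$.

From now on $k\geq3$. Fix a $(k-3)$-set $R$, and let $\Tmc$ be the family of triples $A\subseteq N\setminus R$ with $R\cup A\in\Omc$. For $x\notin R$ write $L_x=L_\Omc(Rx)$, so that $yz$ is an edge of $L_x$ exactly when $xyz\in\Tmc$.

\emph{Step 2: type (T1) is impossible.} Choose $a,b$ in one clique of $L_x$ and $c$ in the other. Then $xab\in\Tmc$ and $xac,xbc\notin\Tmc$. In $L_a$ the vertex $x$ is adjacent to $b$ and not to $c$, so $b$ and $c$ lie in different cliques, and $abc\notin\Tmc$. Now $x,a,b$ are pairwise nonadjacent in $L_c$, which cannot happen in a union of two cliques.

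\emph{Step 3: type (T2) forces $p=3$.} No four points contain three members of $\Tmc$. Indeed, three such triples have a common point and would form a triangle in its link, which is bipartite.

Let $xa$ be an edge of $L_b$. The pair $xa$ lies in $p-1$ members of $\Tmc$, so there are $p-2$ points $c\neq b$ with $xac\in\Tmc$. By the preceding paragraph, each such $c$ is adjacent in $L_b$ to neither $x$ nor $a$. It must therefore be the partner of $x$ or of $a$ in $L_b$. Hence $p\leq4$, and if $p=4$ then both partners occur as $c$.

Suppose $p=4$, and let $x,x'$ be partners in $L_b$. Each of the other six vertices $a$ of $L_b$ is adjacent to $x$ or to $x'$. In either case, what was just proved gives $xx'a\in\Tmc$. But the pair $xx'$ lies in only three members of $\Tmc$. Thus $p=3$ and $n=k+4$. Since $3\leq k\leq n/2$, the pair $(n,k)$ is $(7,3)$ or $(8,4)$.

\emph{Step 4: type (T3) is impossible.} Here $n=k+7$ and $3\leq k\leq7$.

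First let $k=3$, so that $\Tmc=\Omc$. The family $\Jmc$ of $4$-sets containing at least three members of $\Tmc$ is invariant. Fix distinct points $x,u$. Let $U$ be the four neighbors, and $U'$ the four non-neighbors, of $u$ in $L_x$. Consider the graph $J=L_\Jmc(xu)$ on $U\cup U'$.

If $z\in U'$ and $yz$ is an edge of $J$, then $xuz\notin\Tmc$ forces $xuy,xyz\in\Tmc$. So $y\in U$, and $yz$ is an edge of $L_x$. In $L_x$, each $y\in U$ is adjacent to $u$, to one vertex of $U$, and to two vertices of $U'$. It follows that $U'$ spans no edge of $J$, and that each $y\in U$ has at most two $J$-neighbors in $U'$.

If some $y\in U$ has a $J$-neighbor $z\in U'$, then $y$, $z$, and two vertices of $U'$ not adjacent to $y$ span exactly one edge of $J$. Otherwise, take an edge $cd$ of $L_x$ inside $U$. Since $xuc,xud,xcd\in\Tmc$, it is an edge of $J$, and $c,d$ together with two vertices of $U'$ span exactly one edge. Both cases contradict Lemma \ref{lem:link}.

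Next let $4\leq k\leq7$, so that $11\leq n\leq14$. The group $G$ is primitive and does not contain $A_n$, so it occurs in Table \ref{tab:prim}. Its order is divisible by $\binom{n}{k-1}$, which is $165$, $495$, $1287$, or $3003$, respectively. This leaves $\PSL_2(11)$ and $M_{11}$ in degree $11$, and $M_{11}$ and $M_{12}$ in degree $12$.

In degree $11$, where $k=4$, the group $\PSL_2(11)$ preserves a $2$-$(11,5,2)$ design. Its $11$ blocks cover at most $110$ of the $165$ triples, so this group is not $3$-homogeneous. The group $M_{11}$ is $4$-transitive. In degree $12$, where $k=5$, the group $M_{11}$ preserves a $3$-$(12,6,2)$ design. Its $22$ blocks cover at most $330$ of the $495$ sets of size four, so this group is not $4$-homogeneous. The group $M_{12}$ is $5$-transitive. All four cases contradict the choice of $k$.

\emph{Step 5: the cases $(n,k)=(6,3),(7,3),(8,4)$.} Again $G$ occurs in Table \ref{tab:prim}. In degree six, $\PGL_2(5)$ is $3$-transitive, which leaves $\PSL_2(5)$. In degree seven, $C_7$ and $D_7$ are not $2$-homogeneous, while $7{:}3$ and $\PSL_3(2)$ preserve a Fano plane. In degree eight, each listed group other than $\PGL_2(7)$ preserves a Steiner system $S(3,4,8)$. The links of both designs are perfect matchings on six vertices, so Lemma \ref{lem:link} leaves only $\AGL_1(7)$ and $\PGL_2(7)$.
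\end{IEEEproof}

\section{The Entropy Region of $\PGL_2(7)$}\label{sec:pgl}
In this section $G=\PGL_2(7)$ acts on $N=\Fbb_7\cup\{\infty\}$. We first find generators for $\Psi_G$, and then represent each of them by a linear code.

The group is $3$-transitive, hence transitive on $j$-sets for all $j\neq4$. The orbit of a $4$-set is determined by its cross ratio up to reordering of the points. There are therefore two orbits: the harmonic sets $\Hmc$, with cross ratios $2,4,6$, and the equianharmonic sets $\Emc$, with cross ratios $3,5$. Each triple lies in three members of $\Hmc$ and two members of $\Emc$. Counting gives $|\Hmc|=42$ and $|\Emc|=28$. Since these sizes differ, both orbits are closed under complementation. In particular, each $5$-set contains a member of $\Emc$.

\begin{lemma}\label{lem:rays}
The cone $\Psi_G$ is generated by $u_1,\ldots,u_8$ and the polymatroids $w_\Emc$ and $w_\Hmc$ of (\ref{eq:w}).
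\end{lemma}
\begin{IEEEproof}
Let $h\in\Psi_G$, and let $h_j$ be its value on $j$-sets for $j\neq4$. Let $h_4$ be the larger of its two values on $4$-sets, and let $h_4-\delta$ be its value on the other orbit $\Omc\in\{\Emc,\Hmc\}$.

Submodularity gives $2h_j\geq h_{j-1}+h_{j+1}$ for $1\leq j\leq7$, $j\neq4$, where for $j=3,5$ we use a $4$-set of value $h_4$. Applied to two members of $\Omc$ through a common triple, it gives $2h_4-h_3-h_5\geq2\delta$.

The function $h-\delta w_\Omc$ depends only on cardinality, and has the values $g_j=h_j-2\delta\min\{j,4\}$. Thus
\[
h-\delta w_\Omc=\sum_{j=1}^{7}(2g_j-g_{j-1}-g_{j+1})u_j+(g_8-g_7)u_8 .
\]
The coefficients in the sum are nonnegative by the inequalities above, and $g_8-g_7=h_8-h_7\geq0$.
\end{IEEEproof}

\begin{theorem}\label{thm:pgl}
The polymatroid $w_\Emc$ is linear over $\Fbb_2$, and $w_\Hmc$ is linear over $\Fbb_4$. Consequently $\PGL_2(7)$ is Shannon tight.
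\end{theorem}
\begin{IEEEproof}
The seven translates of $D=\{1,2,4\}$ are the lines of a Fano plane on $\Fbb_7$. Hence the sets $\{\infty\}\cup(D+t)$ and their complements in $N$ are the $14$ planes of a binary affine geometry $\mathrm{AG}(3,2)$ on $N$. Call this family $\Emc^+$, and let $\Emc^-$ be its image under $x\mapsto-x$. The set $\{\infty,1,2,4\}$ has cross ratio $3$, so both families lie in $\Emc$. They are disjoint because $-D$ is not a translate of $D$, and so they partition $\Emc$. Therefore
\[
w_\Emc=(u_4-1_{\Emc^+})+(u_4-1_{\Emc^-})
\]
is the sum of the rank functions of two binary matroids.

For $w_\Hmc$, write $\Fbb_4=\{0,1,\omega,\omega^2\}$, and define the cubic character $\chi:\Fbb_7\to\Fbb_4$ by
\[
\chi(0)=0,\ \ \chi(\pm1)=1,\ \ \chi(\pm2)=\omega,\ \ \chi(\pm3)=\omega^2 .
\]
Put $\hat x=(x,1)$ for $x\in\Fbb_7$ and $\hat\infty=(1,0)$, and let $M$ be the $8\times8$ matrix with $M_{xy}=\chi(\det(\hat x,\hat y))$. Let $W_x\subseteq\Fbb_4^N$ be spanned by the unit vector at $x$ and row $x$ of $M$. The associated linear polymatroid is
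\[
r(A)=|A|+\operatorname{rank}M[A,N\setminus A].
\]
If $g\in\mathrm{GL}_2(7)$ induces the permutation $\sigma$, then $g\hat x=\lambda_x\widehat{\sigma x}$ with $\lambda_x\neq0$. Hence
\[
M_{\sigma x,\sigma y}=\chi(\det g)\,\chi(\lambda_x)^{-1}\chi(\lambda_y)^{-1}M_{xy}.
\]
Rescaling rows and columns preserves ranks, so $r$ is $G$-invariant.

For $A=\{\infty,1,2,4\}\in\Emc$, with columns $0,3,5,6$, and for $A=\{\infty,0,1,6\}\in\Hmc$, with columns $2,3,4,5$, the submatrices $M[A,N\setminus A]$ are
\[
\begin{bmatrix}
1&1&1&1\\ 1&\omega&\omega^2&\omega\\ \omega&1&\omega^2&\omega^2\\ \omega^2&1&1&\omega
\end{bmatrix}
\quad\text{and}\quad
\begin{bmatrix}
1&1&1&1\\ \omega&\omega^2&\omega^2&\omega\\ 1&\omega&\omega^2&\omega^2\\ \omega^2&\omega^2&\omega&1
\end{bmatrix}.
\]
Adding the first column to the others shows that the first matrix has determinant
\[
\det\begin{bmatrix}\omega^2&\omega&\omega^2\\ \omega^2&1&1\\ \omega&\omega&1\end{bmatrix}=\omega\neq0 .
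\]
In the second matrix, the first row, the second row, and the sum of the last two rows all have the form $(s,t,t,s)$. These three vectors are dependent, so the matrix is singular. Thus $r=8$ on $\Emc$ and $r\leq7$ on $\Hmc$.

A set $A$ of at most three points lies in a member of $\Emc$, whose four subspaces are two-dimensional and independent. So $r(A)=2|A|$. A set of at least five points contains a member of $\Emc$, and so has rank $8$. Finally, submodularity for two members of $\Hmc$ through a common triple gives $2r(A)\geq6+8$ for $A\in\Hmc$. Hence $r=w_\Hmc$.

All the generators in Lemma \ref{lem:rays} are now almost entropic, which proves $\bar\Psi_G^*=\Psi_G$.
\end{IEEEproof}

\section{Shannon Tight Groups of Every Degree}\label{sec:main}
We can now show that the obstruction of \S\ref{sec:minor} is the only one. Groups are listed up to relabeling of the points.

\begin{theorem}\label{thm:main}
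For $n\geq4$ and $G\leq S_n$, the following are equivalent.
\begin{itemize}
\item[(a)] $G$ is Shannon tight.
\item[(b)] No member of $\Psi_G$ has the V\'amos polymatroid as a minor.
\item[(c)] $G$ has no V\'amos configuration.
\item[(d)] One of the following holds:
\begin{itemize}
\item[1)] $G$ is set-transitive;
\item[2)] $G$ fixes a point and is set-transitive on the others;
\item[3)] $G$ is transitive and $n\in\{4,5\}$;
\item[4)] $G$ is $\PSL_2(5)$, $\AGL_1(7)$, or $\PGL_2(7)$, in its natural action of degree $6$, $7$, or $8$, respectively.
\end{itemize}
\end{itemize}
In particular, the Shannon tight groups of degree $n\geq8$ are exactly those in Table \ref{tab:main}.
\end{theorem}
\begin{IEEEproof}
Minors of almost entropic functions are almost entropic and $v$ is not, so (a) implies (b). Theorem \ref{thm:vamos} shows that (b) implies (c). Theorems \ref{thm:intrans} and \ref{thm:trans} show that (c) implies (d).

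Assume (d). In cases 1) and 2), $G$ has the same orbits on subsets as $S_n$ or $S_1\times S_{n-1}$, and Theorem \ref{thm:known} applies. Case 4) is covered by Theorems \ref{thm:known} and \ref{thm:pgl}. Case 3) belongs to the classification in \cite{ACW}, and can be checked as follows. A transitive group of degree five contains $C_5$. A transitive group of degree four contains a $4$-cycle or the regular Klein group, so every pair is equivalent to its complement. For $h\in\Psi_G$, each Ingleton expression
\begin{multline*}
h(ab)+h(ac)+h(ad)+h(bc)+h(bd)\\-h(a)-h(b)-h(cd)-h(abc)-h(abd)
\end{multline*}
then equals $2I(a;b|c)\geq0$. A polymatroid on four points whose Ingleton expressions are all nonnegative is a conic combination of linear polymatroids \cite{HRSV}. This proves (a).

Table \ref{tab:main} follows from (d) and Theorem \ref{thm:groups}(i).
\end{IEEEproof}

\begin{table}
\caption{All Shannon tight groups of degree $n\geq8$.}\label{tab:main}
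\centering
\begin{tabular}{|c|l|}\hline
Degree & Groups\\ \hline
every $n\geq8$ & $S_n$, $A_n$, $S_1\times S_{n-1}$, $S_1\times A_{n-1}$\\ \hline
also, for $n=8$ & $\PGL_2(7)$\\ \hline
also, for $n=9$ & $\PGL_2(8)$, $\PGaL_2(8)$\\ \hline
also, for $n=10$ & $S_1\times\PGL_2(8)$, $S_1\times\PGaL_2(8)$\\ \hline
\end{tabular}
\end{table}

The theorem also determines when a symmetric information inequality can fail to be of Shannon type, which is the form of the question considered in \cite{CSLT}.

\begin{corollary}
Every valid linear information inequality with $G$-invariant coefficients is of Shannon type if and only if $G$ is listed in Theorem \ref{thm:main}(d).
\end{corollary}
\begin{IEEEproof}
An invariant functional takes the same value at a polymatroid and at its average over $G$. For a listed group this average is almost entropic, so a valid invariant inequality holds on all of $\Gamma_n$. For any other group, take a V\'amos configuration, condition every term of (\ref{eq:ZY}) on $S$, and average the result over $G$. This inequality is valid and invariant, and the polymatroid of Theorem \ref{thm:vamos} violates it.
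\end{IEEEproof}

\section{Non-Polyhedrality for Primitive Groups}\label{sec:poly}
When $G$ is not Shannon tight, one might still hope that finitely many non-Shannon inequalities describe $\bar\Psi_G^*$. In this section we rule this out for primitive groups of large degree, by recovering an entropy region without symmetry from the symmetric one.

For a set function $f$ on $[r]=\{1,\ldots,r\}$, its \emph{tight part} is
\[
(\tau f)(T)=f(T)-\sum_{i\in T}\bigl(f([r])-f([r]\setminus\{i\})\bigr).
\]
The map $\tau$ is linear and idempotent, and it annihilates the modular functions $T\mapsto\sum_{i\in T}c_i$. Mat\'u\v{s} and Csirmaz \cite{MC} proved that $\tau(\bar\Gamma_r^*)\subseteq\bar\Gamma_r^*$. Hence $\Lambda_r=\tau(\bar\Gamma^*_r)$ is a closed cone, and $\bar\Gamma_r^*$ is the sum of $\Lambda_r$ and the polyhedral cone of nonnegative modular functions. Since $\bar\Gamma_4^*$ is not polyhedral \cite{Matus}, neither is $\Lambda_4$.

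\begin{definition}[Rigid Family]
Disjoint nonempty sets $B_1,\ldots,B_r\subseteq N$, with union $U$, form a \emph{rigid family} if $\sigma(B_i)\not\subseteq U$ for every $i$ and every $\sigma\in G\setminus\{1\}$.
\end{definition}

\begin{lemma}\label{lem:rigid}
If $G$ has a rigid family of $r$ sets, then some linear image of $\bar\Psi_G^*$ is a dense subset of $\Lambda_r$.
\end{lemma}
\begin{IEEEproof}
Put $B_T=\bigcup_{i\in T}B_i$, and let $\pi(h)$ be the tight part of $T\mapsto h(B_T)$. Grouping random variables preserves almost entropicity, so $\pi(\bar\Psi_G^*)\subseteq\Lambda_r$.

Conversely, let $f$ be the entropy function of $Z_1,\ldots,Z_r$, all taking values in $\mathbb{Z}/q\mathbb{Z}$. Split each $Z_i$ into shares indexed by $B_i$, chosen uniformly subject to having sum $Z_i$, with independent randomness for each $i$. Assign a constant to each point outside $U$. With $T(A)=\{i:B_i\subseteq A\}$, the entropy function of these $n$ variables is
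\[
e(A)=f(T(A))+\bigl(|A\cap U|-|T(A)|\bigr)\log q .
\]
The function $h(A)=\sum_{\sigma\in G}e(\sigma^{-1}A)$ is invariant, and is entropic by taking independent copies. By rigidity, $T(\sigma^{-1}B_T)=\emptyset$ for $\sigma\neq1$. Hence $h(B_T)-f(T)$ is a modular function of $T$, and $\pi(h)=\tau f$. The image thus contains $\tau(\Gamma_r^*)$, which is dense in $\Lambda_r$.
\end{IEEEproof}

Rigid families will be found by a union bound over the group, as is done for subsets with trivial stabilizer in \cite{CNS,RS}. Let $\mu(\sigma)$ be the number of points moved by $\sigma$. The next estimate is the only step in this article that relies on the classification of finite simple groups.

\begin{lemma}\label{lem:motion}
For fixed $0<\rho<1$, the sum $\sum_{\sigma\in G\setminus\{1\}}\rho^{\mu(\sigma)}$ tends to zero as $n\to\infty$, uniformly over the primitive groups $G$ of degree $n$ not containing $A_n$.
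\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:motion}.
\end{IEEEproof}

\begin{theorem}\label{thm:poly}
For each $r$ there is an $n_0(r)$ with the following property. If $G$ is primitive of degree $n\geq n_0(r)$ and does not contain $A_n$, then some linear image of $\bar\Psi_G^*$ is a dense subset of $\Lambda_r$. Consequently, for a primitive group $G$ of degree $n\geq n_0(4)$, the cone $\bar\Psi_G^*$ is polyhedral if and only if $G$ is $A_n$ or $S_n$.
\end{theorem}
\begin{IEEEproof}
Place each point independently and uniformly in one of $B_1,\ldots,B_r$ and $N\setminus U$. For $\sigma\neq1$, the cycles of $\sigma$ contain at least $\mu(\sigma)/3$ disjoint pairs $\{x,\sigma x\}$. For each pair, the event that $x\in B_i$ and $\sigma x\notin U$ has probability $(r+1)^{-2}$, and these events are independent. Hence
\[
\Pr[\sigma(B_i)\subseteq U]\leq\rho^{\mu(\sigma)},\qquad \rho=\bigl(1-(r+1)^{-2}\bigr)^{1/3}.
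\]
By Lemma \ref{lem:motion}, the sum of these probabilities over $i$ and $\sigma\neq1$ is less than one for large $n$. Some outcome therefore has $\sigma(B_i)\not\subseteq U$ for all $i$ and all $\sigma\neq1$. This also forces each $B_i$ to be nonempty, and Lemma \ref{lem:rigid} gives the first claim.

Take $r=4$. If $\bar\Psi_G^*$ were polyhedral, then its image would be polyhedral, hence closed, hence equal to $\Lambda_4$, which is not polyhedral. For $A_n$ and $S_n$ the cone is polyhedral by Theorem \ref{thm:main}.
\end{IEEEproof}

\section{Conclusions and Future Work}
This article determined, in every degree, the symmetries under which Shannon type inequalities characterize the almost entropic region. The V\'amos polymatroid, constructed from the orbits of the group in \S\ref{sec:minor}, is the only obstruction. The enumeration in \S\ref{sec:enum} showed that beyond degree seven there is just one candidate orbit structure other than those of $S_n$ and $S_1\times S_{n-1}$, and \S\ref{sec:pgl} proved it tight. For the remaining primitive groups of large degree, \S\ref{sec:poly} showed that the symmetric region is not even polyhedral.

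Questions that remain open include: I) whether $\bar\Psi_G^*$ can be polyhedral for some group that is not Shannon tight, with $S_2\times S_{n-2}$ and the imprimitive wreath products as natural test cases; and II) whether linear polymatroids can generate $\bar\Psi_G^*$ for such a group.

\appendices
\section{Proof of Lemma \ref{lem:graphs}}\label{app:graphs}
Suppose first that $L$ has a clique of size at least four. Let $Q$ be a largest clique, of size $p$, and let $Q'$ be the nonempty set of remaining vertices. A vertex of $Q'$ has a non-neighbor in $Q$. If it also had two neighbors in $Q$, these four vertices would span five edges. So each vertex of $Q'$ has at most one neighbor in $Q$.

Two nonadjacent vertices of $Q'$ would then have two common non-neighbors in $Q$, and these four vertices would span one edge. Hence $Q'$ is a clique, and $|Q'|\leq p$. By regularity, all vertices of $Q$ have the same number $e$ of neighbors in $Q'$, and $pe\leq|Q'|\leq p$. If $e=0$, regularity gives $|Q'|=p$, and $L$ has type (T1). If $e=1$, then $|Q'|=p$ and the edges between the cliques form a perfect matching, so the complement of $L$ has type (T2).

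We may now assume that neither $L$ nor its complement contains $K_4$. The neighborhood of a vertex then contains no triangle. By admissibility it contains no induced path on three vertices, so it induces a graph of maximum degree at most one. Four neighbors cannot span zero edges or one edge, so any four must span two disjoint edges. Among five neighbors this is impossible: they span at most two edges, and deleting an end of one leaves at most one. Thus $L$ has degree at most four, and if the degree is four then every neighborhood induces two disjoint edges. The same holds for the complement, so $m\leq9$.

Passing to the complement if necessary, assume that the degree $d$ satisfies $d\geq(m-1)/2$. Then $d\in\{3,4\}$.

If $d=4$, each of the $2m$ edges lies in exactly one triangle, so $m\in\{6,9\}$. For $m=6$ the complement is a perfect matching, which is not admissible. For $m=9$ we obtain type (T3).

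If $d=3$, then $m$ is even and at most seven, so $m=6$. The complement is $2$-regular, hence consists of two triangles or a hexagon. These are types (T1) and (T2) with $p=3$.

\section{Proof of Lemma \ref{lem:motion}}\label{app:motion}
We use two results on a primitive group $G$ of degree $n>24$ not containing $A_n$. First, every $\sigma\neq1$ has $\mu(\sigma)\geq\sqrt n/2$; see \cite{LS} or \cite[\S\S5.3--5.4]{DM}. Second, by \cite[Thm.~1.1]{Maroti}, one of the following holds:
\begin{itemize}
\item[(i)] $|G|\leq n^{1+\log_2n}$;
\item[(ii)] $A_m^{\ell}\leq G\leq S_m\wr S_\ell$, acting on the $n=\binom mj^{\ell}$ ordered $\ell$-tuples of $j$-subsets of an $m$-set, where $1\leq j\leq m/2$.
\end{itemize}
In case (i) the sum is at most $n^{1+\log_2n}\rho^{\sqrt n/2}$, which tends to zero.

In case (ii) we have $(j,\ell)\neq(1,1)$, so $n\geq\binom m2$ and $m\leq2\sqrt n$. Also $m^\ell\leq n$ and $\ell\leq\log_2n$. Hence $\log|G|=O(\sqrt n\log n)$.

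If $\sigma$ permutes the $\ell$ coordinates nontrivially, then in each tuple fixed by $\sigma$ one coordinate is determined by another. Thus $\mu(\sigma)\geq n/2$. Such elements contribute at most $|G|\rho^{n/2}$, which tends to zero.

Every other nonidentity element has the form $\sigma=(\sigma_1,\ldots,\sigma_\ell)\in S_m^\ell$. Let $s\geq2$ be the largest number of points of the $m$-set moved by any $\sigma_i$. At most $\binom ms s!\leq m^s$ permutations move at most $s$ points, so at most $m^{s\ell}\leq n^s$ elements have a given value of $s$.

Suppose $\sigma_i$ moves $s$ points. Choose a uniform $j$-set $X$ and a uniform point $x\in X$. Then $\sigma_i$ moves $x$ with probability $s/m$. Given this, $\sigma_ix\notin X$ with probability $(m-j)/(m-1)\geq1/2$. Hence $\mu(\sigma)\geq ns/(2m)\geq s\sqrt n/4$. These elements therefore contribute at most
\[
\sum_{s\geq2}\bigl(n\rho^{\sqrt n/4}\bigr)^s,
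\]
which also tends to zero.

\end{document}
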